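\documentclass[prb,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Density-functional proof of B2 long-range order in compressed CuZn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that strongly compressed CuZn on a BCC lattice has B2 long-range order at positive temperature in the thermodynamic limit. The ensemble average includes every configuration, each weighted by its self-consistent, all-electron Kohn-Sham energy in the local-density approximation. We assume no cluster expansion, band gap, or locality of the interactions. For all sufficiently small lattice spacings $a$, the order parameter is close to one below $k_BT=c/[a\ln(1/a)]$ and is small for $k_BT\gg1/a$, in atomic units. The same holds for any two distinct nuclear charges. The proof does not extend to the ambient lattice spacing.
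\end{abstract}

\maketitle

Equiatomic CuZn is the textbook case of chemical ordering in a metal. Above roughly 750~K its two species are spread evenly over a BCC lattice (the A2 phase). On cooling they separate onto the cube corners and body centers (the B2 phase). Density functional theory (DFT) assigns an energy to every arrangement of the atoms, and so defines a Gibbs ensemble with no fitted parameters. Our question is whether this ensemble has long-range order in an infinite crystal.

Most calculations replace the DFT energy with something cheaper. Examples are concentration-wave theory~\cite{Turchi,Woodgate}, coarse-grained functionals~\cite{Bruno}, and fitted interatomic potentials~\cite{Menon}. Khan and Eisenbach~\cite{KE} did without such a replacement. They evaluated over $6\times10^5$ of the $10^{74}$ configurations of a 250 atom CuZn cell and observed B2 ordering near 870~K. Direct sampling has since been combined with replica exchange and structural relaxation~\cite{KS}. These simulations give estimates of $T_c$, but a finite cell cannot establish long-range order.

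Rigorous results on ordering concern simpler energies. Kennedy and Lieb~\cite{KL} proved sublattice order for a half-filled tight-binding alloy without Coulomb forces. Fr\"ohlich \emph{et al.}~\cite{FILS} proved it for a classical Coulomb lattice gas. For disordered crystals with continuum electrons, existence and thermodynamic-limit results are available~\cite{CLL,BL}. The obstacle to going further is locality. Decay of interatomic forces has been proved in reduced Hartree-Fock theory for insulators and at positive electronic temperature, while a metal in its ground state is expected to have Friedel tails that are not absolutely summable~\cite{CLT}. The local-density functional is also nonconvex, so its ground state need not be unique.

Here we prove long-range order directly from the DFT energy, which to our knowledge has not been done for any alloy. Let two species with positive nuclear charges $Z_A\ne Z_B$ occupy a periodic cell of $L\times L\times L$ BCC cubes with spacing $a$. Each configuration is weighted by its Kohn-Sham ground-state energy, with a chemical potential difference $\Delta\mu$ between the species. Let $M\in[-1,1]$ be the B2 order parameter. Our result is as follows, in atomic units. \emph{There are constants $c,C>0$ with this property. For every $\epsilon>0$ there is $a_0>0$ such that, for each $a<a_0$ and all $\Delta\mu$ in an interval of length $c/a$,}
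\begin{align}
\liminf_{L\to\infty}\,\langle|M|\rangle&\ge1-\epsilon
&&\text{if }\ 0<k_BT\le\frac{c}{a\ln(1/a)},\label{eq:low}\\
\limsup_{L\to\infty}\,\langle M^2\rangle&\le\frac{C}{a\,k_BT}
&&\text{for all }T>0.\label{eq:high}
\end{align}
A translation by half a body diagonal preserves the energy and reverses $M$. Thus Eq.~\eqref{eq:low} shows that this symmetry is spontaneously broken. It also puts the mean concentration within $\epsilon/2$ of one half. Together the bounds locate the temperature scale on which order decays, up to a logarithm.

Our method is a Peierls argument in which antiphase domains are translated, as in Dobrushin's treatment of antiferromagnets~\cite{Dob}. We never estimate interactions between atoms. Instead we cut up the electronic state of one configuration and assemble a trial state for another. The Coulomb energy is made local by treating the electric field as a variable, an idea used for classical charges in Refs.~\onlinecite{ACO,SS}. The main difficulty is a competition of scales. In units of the antiphase boundary energy, cutting a Fermi sea across $w$ lattice spacings costs $1/(aw)$ per unit area, so we need $w\gg1/a$. The electronic response energy is of order $a$ per site, and over such a width it outweighs the boundary. It must therefore be controlled to $o(a)$ per site, even where antiphase boundaries are present.

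From here on lengths are in units of $a$ and energies in units of $1/a$ Hartree, so that $\beta=1/(ak_BT)$. The cell has $N=2L^3$ sites $x_i$. Site $i$ holds a point nucleus of charge $z_i=\bar Z+\zeta\xi_i$ with $\xi_i=\pm1$. For CuZn, $\bar Z=29.5$ and $\zeta=1/2$. Let $s_i=1$ on cube corners and $s_i=-1$ on body centers. The B2 configurations are $\xi=\pm s$, and $M=N^{-1}\sum_is_i\xi_i$. Let $A$ average over the eight nearest neighbors and put $m=(\xi+A\xi)/2$. A site is a \emph{defect} if $m_i\ne0$, that is, if it has a like neighbor. We write $\cN(\Omega)$ for the number of defects in a region $\Omega$ and $\cN$ for the total. Then
\begin{equation}
\Big|\sum_i\xi_i\Big|=\Big|\sum_im_i\Big|\le\cN\le8\sum_i\xi_im_i .\label{eq:def}
\end{equation}

The electrons are described by a density matrix $0\le\gamma\le1$ of finite kinetic energy, with density $n$ and $\Tr\gamma=\sum_iz_i$. Traces and densities include a factor of two for spin. We require the exchange-correlation energy density to satisfy $|e_{xc}''(n)|\le Cn^{-2/3}$, a bound unchanged by our rescaling. This covers Dirac exchange and the unpolarized von Barth-Hedin functional~\cite{vBH}, the parameterization used in Ref.~\onlinecite{KE}. Let $\bar n=2\bar Z$, and let $r(n)$ be the rescaled $e_{xc}$ minus its tangent at $\bar n$. Then
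\[
|r(n)|\le C\,\omega(n-\bar n),\qquad\omega(t)=\min\{t^2,|t|^{5/3}\}.
\]
Let $k_F$ be the Fermi momentum at density $\bar n$ and put $h=(p^2-k_F^2)/2$. Take a smooth radial unit charge $g\ge0$ of radius $1/4$. The function $u=|x|^{-1}-g*|x|^{-1}$ vanishes outside the same ball. Write $g_i,u_i$ for the translates to $x_i$, and put $\rho_\xi=\sum_iz_ig_i$ and $v_\xi=\bar n\int u-\sum_iz_iu_i$. Up to a constant, the energy $E(\xi)$ in the Gibbs weight is the infimum over $\gamma$ and $\bE$ of
\begin{equation}
\cG=\frac1a\Tr h\gamma+\int\Big[v_\xi(n-\bar n)+r(n)+\frac{|\bE|^2}{8\pi}\Big]+\lambda'\sum_i\xi_i,
\qquad\nabla\!\cdot\bE=4\pi(\rho_\xi-n).\label{eq:G}
\end{equation}
By Newton's theorem this is exact for point nuclei. The nuclear self-energies and all multiples of $\int n$ are affine in $\sum_i\xi_i$. They have been collected with the chemical potential in $\lambda'=\text{const}-a\Delta\mu/2$.

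We now separate a lattice Hamiltonian from Eq.~\eqref{eq:G}. Let $\psi$ be the potential of $\bar Z\sum_ig_i-\bar n$ with zero mean. For a function $\phi$ to be chosen, put
\[
\varphi_\xi=\psi+\sum_i\xi_i\phi(x-x_i),\qquad
q_\xi=\rho_\xi-\bar n+\frac{\Delta\varphi_\xi}{4\pi},\qquad V_\xi=v_\xi-\varphi_\xi .
\]
Substituting $\bE=\bD-\nabla\varphi_\xi$ and integrating by parts gives
\begin{gather}
\cG=H(\xi)+\frac1a\Tr h\gamma+\int\Big[V_\xi(n-\bar n)+r(n)+\frac{|\bD|^2}{8\pi}\Big],
\qquad\nabla\!\cdot\bD=4\pi(q_\xi-n+\bar n),\label{eq:G2}\\
H(\xi)=\int\Big[\varphi_\xi(\rho_\xi-\bar n)-\frac{|\nabla\varphi_\xi|^2}{8\pi}\Big]+\lambda'\sum_i\xi_i .\notag
\end{gather}
The linear part of $H$ is $\lambda\sum_i\xi_i$ with $\lambda=\lambda'+\zeta\int\psi g$. Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on the nuclear charges and the bound on $e_{xc}''$. Three further parameters $\eta,\nu,\kappa$ will be fixed in that order, and dependence on $\kappa$ is shown by writing $C_\kappa$ or $O_\kappa$. We always take $a$ small given these parameters, and $L$ large given $a$.

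Our first estimate concerns $H$. We show that a smooth, compactly supported $\phi$ and a number $c_0>0$ can be chosen so that
\begin{equation}
q_{\pm s}=0,\qquad H(\xi)\ge H(s)+c_0\,\cN\quad\text{whenever }|\lambda|\le c_0 .\label{eq:H}
\end{equation}
The condition $|\lambda|\le c_0$ defines the interval of $\Delta\mu$. The quadratic part of $H$ has Fourier symbol
\[
J(k)=2\sum_p\Big[\zeta\hat g(p)\,\mathrm{Re}\,\hat\phi(p)-\frac{p^2|\hat\phi(p)|^2}{8\pi}\Big],
\]
where $p-k$ runs over the reciprocal lattice. The symbol of $A$ is $\hat A(k)=\prod_j\cos(k_j/2)$, and $s$ is the plane wave with $k_H=(2\pi,0,0)$. By Eq.~\eqref{eq:def}, the inequality in Eq.~\eqref{eq:H} follows from
\begin{equation}
J(k)\ge J(k_H)+c\,[1+\hat A(k)].\label{eq:J}
\end{equation}

We begin with the unscreened choice $\hat\phi=4\pi\zeta\hat g/p^2$, for which $J$ is a Madelung sum. Energies of this kind have been tabulated for particular BCC superstructures~\cite{Koz}. Following B\'etermin and Kn\"upfer~\cite{BK}, we write $1/|x|$ as an integral of Gaussians:
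\[
J(k)-J(k_H)=\frac{\zeta^2}{2\sqrt\pi}\int_0^\infty[\Theta_t(k)-\Theta_t(k_H)]\frac{dt}{\sqrt t},
\qquad\Theta_t(k)=\sum_{x\in\text{BCC}}e^{-tx^2+ik\cdot x}.
\]
In Jacobi functions of nome $e^{-t}$, $\Theta_t(k)=\prod_j\vartheta_3(k_j/2)+\prod_j\vartheta_2(k_j/2)$. Put $X_j=\vartheta_3(k_j/2)>0$ and $Y_j=|\vartheta_2(k_j/2)|$, and let $X_0,Y_0$ be the values at zero. For real $z$ we have the classical relations~\cite{WW}
\[
\vartheta_3(z)^4-\vartheta_2(z)^4=\vartheta_4(0)^3\vartheta_4(2z),\qquad\vartheta_4(2z)\ge\vartheta_4(0)>0 .
\]
Hence $X_j^4\ge Y_j^4+\vartheta_4(0)^4$, with equality at zero. The function $[Y^4+\vartheta_4(0)^4]^{3/4}-Y^3$ decreases in $Y$, and $Y_j\le Y_0$. So $X_j^3-Y_j^3\ge X_0^3-Y_0^3$, and H\"older's inequality gives
\[
\Theta_t(k)\ge\prod_jX_j-\prod_jY_j\ge\prod_j(X_j^3-Y_j^3)^{1/3}\ge X_0^3-Y_0^3=\Theta_t(k_H).
\]
The nearest neighbors contribute $8e^{-3t/4}[1+\hat A(k)]$ to $\Theta_t(k)-\Theta_t(k_H)$. Any other nonzero $x$ has $|x|\ge1$ and is a sum of $O(|x|)$ nearest-neighbor steps. It therefore contributes at most $Cx^2e^{-tx^2}[1+\hat A(k)]$ in magnitude. The nearest neighbors dominate at large $t$, and Eq.~\eqref{eq:J} follows for this $\phi$.

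To shorten the range, take $\hat\phi=4\pi\zeta\hat g/[p^2+j(p)]$, where $j\ge0$ is a smooth radial bump with $j(0)>0$. Each term of $J$ is then at least $4\pi\zeta^2\hat g^2/(p^2+j)$. If the height and support of $j$ are small, $J$ is large wherever it has changed, so Eq.~\eqref{eq:J} still holds. Now $\phi$ decays rapidly and $q_{\pm s}=0$. Cut $\phi$ off smoothly at a large radius, and let $e(x)$ be the part of $\sum_is_i\phi(x-x_i)$ that is lost. Add $e(x)\pi_0(x)$ to $\phi$, where $\pi_0$ is a fixed smooth, compactly supported function with $\sum_i\pi_0(x-x_i)=1$. Since $e(x-x_i)=s_ie(x)$, this restores $q_{\pm s}=0$ and the value $J(k_H)$. As the radius grows, the change in $J$ tends to zero in $C^2$. It is even about $k_H$, which is the only zero of $1+\hat A$ in the Brillouin zone and is nondegenerate. So Eq.~\eqref{eq:J} survives with a smaller constant, and Eq.~\eqref{eq:H} is proved. From now on $H$, $V_\xi$ and $q_\xi$ depend on $\xi$ with a fixed finite range $\ell$.

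Our second estimate concerns the electrons. Fix a small $\kappa>0$ and a length $w$ with $1\le a\sqrt\kappa\,w\le2$. A \emph{cutoff} is a smooth function $0\le\chi\le1$, supported in a cube of side $2w$, with $|\nabla\chi|\le C/w$ and $|\nabla^2\chi|\le C/w^2$. Let $B^*$ be the concentric cube of side $4w$. We extend $\xi$ periodically, regard $\chi\gamma\chi$ as an operator on $L^2(\mathbb R^3)$, and define
\[
F_\chi(\gamma)=\frac1a\Tr h\chi\gamma\chi+\int\chi^2V_\xi(n-\bar n),
\qquad\cE=C\kappa aw^3+C_\kappa a\,\cN(B^*).
\]
We show that there is a number $f$, independent of $\xi$ and $\chi$, and there are projections $\gamma_\xi$ on $L^2(\mathbb R^3)$, independent of $\chi$, such that
\begin{align}
F_\chi(\gamma)&\ge f\!\int\!\chi^2+\frac{c\kappa}{a}\int\omega\big(\chi^2(n-\bar n)\big)-\cE\quad\text{for every }\gamma,\label{eq:lower}\\
F_\chi(\gamma_\xi)&\le f\!\int\!\chi^2+\cE,\label{eq:upper}\\
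n_\xi&=\bar n+a\nabla\!\cdot\bP_\xi+O_\kappa(a^2).\label{eq:dens}
\end{align}
Here $n_\xi$ is the density of $\gamma_\xi$, and $\bP_\xi$ and its divergence are $O_\kappa(1)$. We abbreviate $V=V_\xi$. Note that $V$ is bounded in $L^{5/2}$ on unit cubes and that $w/a\le\kappa aw^3$.

Let $\Pi$ project on $|p|<k_F$ and put $\Pi^\perp=1-\Pi$. Let $h_\pm\ge0$ be the positive and negative parts of $h$, and let $\bar h$ be the constant density of $h_-$. Define
\[
Q=\chi(\gamma-\Pi)\chi,\qquad K=\Tr h_+\chi\gamma\chi+\Tr h_-\chi(1-\gamma)\chi+w .
\]
Then $\Tr h\chi\gamma\chi=K-w-\bar h\int\chi^2$. For $\gamma=\Pi$ one finds $K-w=\frac12\bar n\int|\nabla\chi|^2\le Cw$. We use the following inequality of Frank, Lewin, Lieb and Seiringer (Theorem 2.1 of Ref.~\onlinecite{FLLS}). If $0\le\Pi+\tilde Q\le1$ on $L^2(\mathbb R^3)$ and $\tilde Q$ has density $\tilde n$, then
\[
\mathcal T(\tilde Q):=\Tr|h|^{1/2}\big(\Pi^\perp\tilde Q\Pi^\perp-\Pi\tilde Q\Pi\big)|h|^{1/2}\ge c\int\omega(\tilde n).
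\]
The same constraint gives $\tilde Q^2\le\Pi^\perp\tilde Q\Pi^\perp-\Pi\tilde Q\Pi$, so also $\mathcal T\ge\Tr|h|\tilde Q^2$. Apply these facts to $\tilde Q_\gamma=\frac12\chi\gamma\chi+\tilde\chi\Pi\tilde\chi-\Pi$, where $\tilde\chi^2=1-\chi^2/2$. Its density is $\chi^2(n-\bar n)/2$, and $\mathcal T=\frac12(K-w)+\frac12\bar n\int|\nabla\tilde\chi|^2\le CK$. Since $Q=2(\tilde Q_\gamma-\tilde Q_\Pi)$, we obtain
\begin{equation}
\int\omega\big(\chi^2(n-\bar n)\big)\le CK,\qquad
\iint_{|p|>k_F>|q|}[h(p)-h(q)]\,|Q(p,q)|^2\le CK.\label{eq:FLLS}
\end{equation}
For a potential $Y$ and $0<t\le1$, the first bound and Young's inequality give
\begin{equation}
|\Tr YQ|\le\frac{tK}{a}+C\frac at\|Y\|_2^2+C\Big(\frac at\Big)^{3/2}\|Y\|_{5/2}^{5/2}.\label{eq:young}
\end{equation}
In particular,
\begin{equation}
F_\chi(\gamma)\ge-\frac{\bar h}{a}\int\chi^2+\frac K{2a}-Caw^3.\label{eq:crude}
\end{equation}
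Next let $Y_j$ have momentum kernel $\hat Y(p-q)j(p,q)$, with a weight $0\le j\le1$ supported on $|p|>k_F>|q|$. The second bound in Eq.~\eqref{eq:FLLS} and the Cauchy-Schwarz inequality give
\begin{equation}
|\Tr Y_jQ|^2\le CK\int|\hat Y(k)|^2\Phi_j(k)\,dk,\qquad
\Phi_j(k)=\int\frac{j(q+k,q)\,dq}{h(q+k)-h(q)}.\label{eq:lind}
\end{equation}
For $j=1$ this is the Lindhard function, which in three dimensions is bounded and is continuous for $k\ne0$.

We now isolate the scattering that stays away from the Fermi surface. For small $\delta>0$ take smooth functions $0\le c_\pm(p)\le1$. Let $c_-$ be one for $h\le-\delta$ and zero for $h\ge-\delta/2$. Let $c_+$ be one where $h\ge\delta$ and $|p|\le1/\delta$, and zero where $h\le\delta/2$ or $|p|\ge2/\delta$. Put $V^\delta=c_+Vc_-+c_-Vc_+$. As in a Schrieffer-Wolff transformation~\cite{SW}, let $S$ have kernel $V^\delta(p,q)/[h(q)-h(p)]$. Then $U=e^{aS}$ is unitary, $[S,h]=V^\delta$, and
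\[
UhU^\dagger=h+aV^\delta+a^2R,\qquad R=\int_0^1(1-t)\,e^{taS}[S,V^\delta]e^{-taS}\,dt .
\]
We set $\gamma_\xi=U\Pi U^\dagger$. The operators $V^\delta$, $S$ and $R$ are bounded and involve only momenta $|p|\le2/\delta$. Their position kernels decay faster than any power of $|x-y|$, uniformly in $\xi$ and $a$. The influence of $\xi_i$ on these kernels decays in the same way with $|x-x_i|$. The key point is that, for a suitable $\delta=\delta(\kappa)$, the rest of the scattering is negligible:
\begin{equation}
|\Tr(V-V^\delta)Q|+a|\Tr RQ|\le C\kappa K/a+\cE.\label{eq:key}
\end{equation}

To prove Eq.~\eqref{eq:key}, first restrict $V$ to $B^*$ in the first trace. The kernels of $c_\pm$ decay rapidly, so the error is smaller than any power of $1/w$. Let $\tau(x)=s_i\xi_i$ on the Wigner-Seitz cell of site $i$. Beyond a fixed distance from the defects, $V=V_e+\tau V_o$, where $V_e$ and $V_o$ are $\mathbb Z^3$-periodic with zero mean. Truncate their Fourier series with mean-square error at most $\kappa^2$. This leaves finitely many wavevectors $G\ne0$. Convolve the envelopes $1_{B^*}$ and $\tau1_{B^*}$ with a fixed Schwartz kernel of unit integral, dilated to have Fourier support in $|k|\le t$. The envelopes have total variation at most $C[\cN(B^*)+w^2]$, so this changes them by at most $C[\cN(B^*)+w^2]/t$ in squared $L^2$ norm. For any fixed $t=t(\kappa)$ we obtain $V1_{B^*}=V_1+V_2$ with
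\begin{gather*}
\|V_1\|_\infty\le C_1,\qquad\|V_1\|_2^2\le C_1^2w^3,\\
\|V_2\|_2^2\le C\kappa^2w^3+C_\kappa\cN(B^*),\qquad\|V_2\|_{5/2}^{5/2}\le C_\kappa w^3 .
\end{gather*}
Here $C_1\ge1$ depends on $\kappa$ but not on $t$, and $\hat V_1$ is supported within $t$ of the retained $G$. Equations~\eqref{eq:young} and \eqref{eq:lind} bound $\Tr V_2Q$ and $\Tr V_2^\delta Q$ as Eq.~\eqref{eq:key} requires, for every $\delta$.

Consider next the particle block $\Pi^\perp V_1\Pi^\perp$. Let $P$ project on the shell $0<h<t$, and $P'$ on $h\ge t$. If $V_1$ scatters $p$ within the shell, then $|2p\cdot G+G^2|\le C_\kappa t$ for a retained $G$, with a constant independent of $t$. Let $P_1\le P$ project on these momenta. They cover an area at most $C_\kappa t$ on each sphere in the shell, and we fix $t$ so that this area is below $\kappa^2/C_1^2$. For small $a$,
\[
\pm a\Pi^\perp V_1\Pi^\perp\le aC_1P_1+a\kappa P+a(C_1+C_1^2/\kappa)P'
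\le\kappa h_++\big(aC_1P_1+a\kappa P-\tfrac12\kappa h_+\big)_+ .
\]
The last term is a function of $p$ with integral at most $C\kappa a^2$. Since $0\le\chi\gamma\chi\le\chi^2$, it follows that
\[
|\Tr\Pi^\perp V_1\Pi^\perp\chi\gamma\chi|\le\kappa K/a+C\kappa aw^3 .
\]
The same bound applies with $\Pi$ in place of $\gamma$, and hence to $Q$. The hole block $\Pi V_1\Pi$ is treated identically, using $h_-$, the shell $-t<h<0$, and $Q=\chi\Pi^\perp\chi-\chi(1-\gamma)\chi$.

What remains of $V_1-V_1^\delta$ is a term of the form in Eq.~\eqref{eq:lind}, with $j=1-c_+(p)c_-(q)$, and its adjoint. On the compact support of $\hat V_1$ we have $\Phi_j\to0$ uniformly as $\delta\to0$. This follows from Dini's theorem applied to the Lindhard integral restricted to $h(q)<-\delta$ and $h(q+k)>\delta$. Fix $\delta$ so that $\Phi_j\le\kappa^2/C_1^2$ there. The term is then at most $C\kappa(Kw^3)^{1/2}\le\kappa K/a+C\kappa aw^3$.

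For $R$, note that the particle number $\Tr\Pi^\perp\chi\gamma\chi$ and the hole number $\Tr\Pi\chi(1-\gamma)\chi$ are at most $N_*=K/t'+Ct'w^3$, for any small $t'>0$. Write $R=R\Pi^\perp+\Pi^\perp R\Pi+\Pi R\Pi$. By the Cauchy-Schwarz inequality and the momentum cutoff in $R$, the first two terms contribute at most $C_\kappa(w^3N_*)^{1/2}$ to $\Tr RQ$. The last contributes at most $C_\kappa N_*$. Thus $|\Tr RQ|\le C_\kappa(t'^{1/2}w^3+t'^{-3/2}K)$. Taking $t'$ small and then $a$ small completes the proof of Eq.~\eqref{eq:key}.

We can now evaluate $F_\chi$. Inserting $h+aV=UhU^\dagger+a(V-V^\delta)-a^2R$ gives the identity
\[
aF_\chi(\gamma)=\mathcal P(\gamma)+\Tr[a(V-V^\delta)-a^2R]Q-\mathcal B,
\]
where
\begin{align*}
\mathcal P(\gamma)&=\Tr UhU^\dagger\chi\gamma\chi+\Tr\chi Uh_-U^\dagger\chi\ \ge0,\\
\mathcal B&=\Tr\chi Uh_-U^\dagger\chi+\Tr(aV^\delta+a^2R)\chi\Pi\chi .
\end{align*}
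For the trial state, $\mathcal P(\gamma_\xi)=-\frac12\Tr[\chi,[\chi,UhU^\dagger]]\gamma_\xi\le Cw$. In $\mathcal B$ we may replace $\chi\Pi\chi$ by $(\chi^2\Pi+\Pi\chi^2)/2$ at a cost $O_\kappa(aw)$. Then $\mathcal B$ is the integral of $\chi^2$ against a density, which we expand in $a$. The zeroth-order term is $\bar h$. The first-order term is the density of an operator with kernel $\hat V(p-q)$ times a smooth, compactly supported function vanishing near $p=q$. Such a density is the Laplacian of a function that is $O_\kappa(1)$ together with its derivatives. It therefore contributes $O_\kappa(aw)$ to $\mathcal B$. The same observation applied to $[S,\Pi]$ proves Eq.~\eqref{eq:dens}.

The remainder is $a^2$ times a bounded function that is covariant under lattice translations and depends on distant $\xi_i$ with rapid decay. Its average over any unit cube has the same value $f_2$ for $\xi=s$ and $\xi=-s$. For general $\xi$ this average differs from $f_2$ by an amount that decays rapidly with the distance to the nearest defect. Averaging over unit cubes changes $\chi^2$ by $O(w^{-2})$. So the remainder contributes $a^2[f_2\int\chi^2+O_\kappa(\cN(B^*)+w)]$. With $f=-\bar h/a-af_2$, Eq.~\eqref{eq:key} now gives
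\begin{equation}
\Big|F_\chi(\gamma)-f\!\int\!\chi^2-\mathcal P(\gamma)/a\Big|\le C\kappa K/a+\cE.\label{eq:fine}
\end{equation}
Taking $\xi=s$, $\gamma=\Pi$ and a cutoff with $\int\chi^2=w^3$ shows that $f\le-\bar h/a+Ca$. Hence Eq.~\eqref{eq:crude} also holds with $f$ in place of $-\bar h/a$. Average it with the lower bound from Eq.~\eqref{eq:fine}, giving it weight $C\kappa$ with $C$ large. The result is $F_\chi\ge f\int\chi^2+\kappa K/a-\cE$, and Eq.~\eqref{eq:lower} follows from Eq.~\eqref{eq:FLLS}. For $\gamma=\gamma_\xi$, comparing Eqs.~\eqref{eq:crude} and \eqref{eq:fine} gives $K/a\le Caw^3+\cE$. Putting this back into Eq.~\eqref{eq:fine} proves Eq.~\eqref{eq:upper}.

With these estimates we can define contours. For each $\xi$, fix a pair $(\gamma,\bD)$ whose energy is within 1 of $E(\xi)$. We measure the disorder in a region by
\[
b(\Omega)=\cN(\Omega)+\int_\Omega\big[\,|\bD|^2+a^{-1/2}\omega(n-\bar n)\big].
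\]
Let $\nu$ be a large integer and choose $w$ so that $L$ is a multiple of $W=\nu w$. Divide the periodic cell into \emph{blocks} of side $W$, and these into \emph{boxes} of side $w$. Let $B^+$ be the block $B$ enlarged by $W/10$ on every side. Call $B$ \emph{bad} if $b(B^+)>\eta W^2$, and \emph{good} otherwise. This may depend on $\xi$ in a nonlocal way, which will not matter.

The isoperimetric inequality in a cubic grid~\cite{BoL} states that a set holding at most half the sites, with $k$ boundary edges inside the grid, has at most $Ck^{3/2}$ sites. If $s_i\xi_i$ differs on two neighbors of one simple cubic sublattice, then one of them is a defect. For a good block we apply the inequality to each sublattice in $B^+$. When $\eta$ is small the two majorities agree, since otherwise most sites would be defects. So a good block has a \emph{label} $\pm1$, which equals $s_i\xi_i$ on all but $C\eta^{3/2}W^3$ \emph{minority} sites of $B^+$. Good blocks that touch have the same label, because their enlargements overlap.

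Blocks count as connected if they touch at a face, edge, or corner. A connected cluster of bad blocks is \emph{small} if it fits in a cube of side $L/2$, and \emph{large} otherwise. For a finite connected set in $\mathbb Z^3$ with this adjacency, its neighbors in any one component of the complement form a connected set~\cite{Timar}. So the label is constant along each boundary of a small cluster. A path between two blocks that are not in or enclosed by any small cluster can then be rerouted around the small clusters through good blocks. Two such good blocks therefore have the same label if a path avoiding the large clusters joins them. Now let $\Gamma$ be either one small cluster or the union of all large clusters, with $|\Gamma|\ge1$ blocks. In both cases, the blocks touching $\Gamma$ in a component $\alpha$ of its complement are good and share one label $\tau_\alpha$.

Our move erases $\Gamma$, and we first choose where to cut. Let $d(x)$ be the distance to $\Gamma$ in the maximum norm. The collar $W/5<d<4W/5$ lies in at most $26|\Gamma|$ good blocks. It contains at least $\nu/40$ disjoint layers of the form $\cS=\{d_0<d\le d_0+20w\}$. One of them has $b(\cS)\le C\eta W^2|\Gamma|/\nu$ and also at most $C\eta^{3/2}wW^2|\Gamma|$ minority sites. In this layer there is an integer $d_1\in[d_0+w,d_0+2w]$ with at most $C\eta^{3/2}W^2|\Gamma|$ minority sites within $2\ell+2$ of the surface $d=d_1$. Let $\Lambda$ be this last number plus $b(\cS)$. Put $\cC=\{d\le d_0\}$, $\cR=\cC\cup\cS$, and $\cR'=\{d\le d_0+18w\}$. The core $\cC$ contains $B^+$ for every block of $\Gamma$, so
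\begin{equation}
b(\cC)\ge\tfrac18\eta W^2|\Gamma|,\qquad
\Lambda\le C(\eta/\nu+\eta^{3/2})W^2|\Gamma|,\qquad|\cR|\le27W^3|\Gamma| .\label{eq:geom}
\end{equation}
Every error in the move will be bounded by a constant times
\[
\Xi=\Lambda+\kappa a|\cR|+a^{1/2}b(\cC)+1/a .
\]

The nuclei are moved first. Let $T_\alpha$ be the identity if $\tau_\alpha=1$, and translation by $(\frac12,\frac12,\frac12)$ if $\tau_\alpha=-1$. Apply $T_\alpha$ to the part of $\xi$ in component $\alpha$ with $d>d_1$. These parts are at least $2d_1$ apart, so they do not collide. Fill all other sites with $s$, and call the result $\xi^*$. It has at most $C\Lambda$ defects in $d\le d_0+19w$. Also let $\xi^\Gamma$ equal $\xi$ for $d\le d_1$ and $\tau_\alpha s$ on the rest of component $\alpha$. The quantity $H-H(s)$ is a translation-invariant sum of local terms that vanish on $\pm s$. Matching these terms gives $H(\xi)+H(s)=H(\xi^*)+H(\xi^\Gamma)+O(\Lambda)$. Applying Eq.~\eqref{eq:H} to $\xi^\Gamma$, we find
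\begin{equation}
H(\xi^*)\le H(\xi)-c_0\,\cN(\cC)+C\Xi.\label{eq:m1}
\end{equation}

The electrons are cut further out. Let $I$ be the indicator of $d>d_0+10w$, mollified over a ball of radius $w$. Put $\chi_0=\cos(\pi I/2)$, and let $\chi_\alpha$ be $\sin(\pi I/2)$ restricted to component $\alpha$. Let $\chi_0'$ and $\chi_\alpha'$ be the corresponding functions after each piece of $I$ is moved by $T_\alpha$. Write $\theta=\chi_0'^2$, and note that $\int\theta=\int\chi_0^2$. A smooth partition of unity over the boxes gives cutoffs with $\sum_B\chi_B^2=\chi_0^2$ and $\sum_B\chi_B'^2=\theta$. Define
\[
\gamma'=\sum_\alpha T_\alpha\chi_\alpha\gamma\chi_\alpha T_\alpha^\dagger+\sum_B\chi_B'\gamma_{\xi^*}\chi_B' .
\]
This obeys the Pauli principle because $\sum_\alpha\chi_\alpha'^2+\theta=1$. We multiply one term of the second sum, for a box inside $\Gamma$, by a factor between $1-C/w^3$ and 1. The factor is chosen to make $\Tr\gamma'-NZ_A$ an integer multiple of $Z_B-Z_A$. It removes a density $n_0$ with $\|n_0\|_2^2\le C/w^3$, and changes the kinetic and potential terms by $O(1/a)$. Let $n'$ be the resulting density.

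For the old state, the localization formula for the kinetic energy reads
\[
\frac1a\Tr h\gamma+\int V_\xi(n-\bar n)=\sum_\chi\Big[F_\chi(\gamma)-\frac1{2a}\int|\nabla\chi|^2n\Big],
\]
where $\chi$ runs over all $\chi_\alpha$ and $\chi_B$. The gradient terms total at most $C\kappa a\int_\cR n\le C\Xi$. The terms $F_{\chi_\alpha}$ reappear unchanged for $(\xi^*,\gamma')$. We bound the old box terms by Eq.~\eqref{eq:lower} and the new ones by Eq.~\eqref{eq:upper}. The terms containing $f$ cancel, which leaves
\begin{equation}
\frac1a\Tr h\gamma'+\int V_{\xi^*}(n'-\bar n)\le\frac1a\Tr h\gamma+\int V_\xi(n-\bar n)
-\frac{c\kappa}a\int_\cC\omega(n-\bar n)+C\Xi.\label{eq:m2}
\end{equation}
Apart from $n_0$, the density $n'$ is a convex combination of $n_{\xi^*}$ and a translate of $n$. It equals that translate where $\theta=0$. Equation~\eqref{eq:dens} and the definition of $b$ therefore give
\begin{equation}
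\int_\cR\omega(n-\bar n)+\int_{\cR'}\omega(n'-\bar n)\le C\Xi,\qquad
\int r(n')\le\int r(n)+C\Xi.\label{eq:m3}
\end{equation}

It remains to restore Gauss's law. We do this by allowing fractional nuclei $\xi^*+y$ for the moment. Let $m=(\xi^*+A\xi^*)/2$, and let $\varphi^\circ$ be the Coulomb potential of $\rho_{\xi^*-m}-\bar n$. Since $\xi^*-m=(1-A)\xi^*/2$, each site contributes to $\varphi^\circ-\psi$ through a neutral charge with cubic symmetry. The field of such a charge is $O(|x|^{-6})$. Moreover $\nabla\varphi^\circ=\nabla\varphi_{\xi^*}$ when $\xi^*=\pm s$. Hence $|\nabla(\varphi_{\xi^*}-\varphi^\circ)|\le C(1+\varrho)^{-3}$, where $\varrho$ is the distance to the nearest defect of $\xi^*$. The field $\bD^*=\nabla(\varphi_{\xi^*}-\varphi^\circ)-4\pi a\bP_{\xi^*}$ is therefore bounded, and
\[
\nabla\!\cdot\bD^*=4\pi\Big(q_{\xi^*}-\zeta\sum_im_ig_i-a\nabla\!\cdot\bP_{\xi^*}\Big),\qquad\int_{\cR'}|\bD^*|^2\le C\Xi .
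\]
Put $\bD_0=\sum_\alpha\chi_\alpha'^2T_\alpha\bD+\theta\bD^*$ and $y^0_i=-\theta(x_i)m_i$. Then $\xi^*+y^0$ lies in $[-1,1]^N$, since each entry is a convex combination of $\xi^*_i$ and $[(1-A)\xi^*]_i/2$. Direct differentiation gives
\begin{align*}
\nabla\!\cdot\bD_0&=4\pi\Big(q_{\xi^*}+\zeta\sum_iy_i^0g_i-n'+\bar n+\sigma\Big),\\
\sigma&=\frac1{4\pi}\sum_\alpha\nabla\chi_\alpha'^2\cdot(T_\alpha\bD-\bD^*)+\zeta\sum_i[\theta(x_i)-\theta]m_ig_i\\
&\quad+\theta\,(n_{\xi^*}-\bar n-a\nabla\!\cdot\bP_{\xi^*})-n_0 .
\end{align*}
The first two terms of $\sigma$ carry a factor $1/w$, and the third is $O_\kappa(a^2)$. It follows that
\[
w^2\|\sigma\|_2^2\le C\Xi,\qquad\|\sigma\|_1\le w^2\|\sigma\|_2^2+|\cR|/w^2\le C\Xi .
\]

We cancel $\sigma$ one box at a time. The layer $\cS$ lies in good blocks, so a box $B$ meeting the support of $\sigma$ has $\int_B\sigma^2\le Cw$. It also holds at most $CW^2\ll w^3$ defects of $\xi^*$. Thus $B$ contains at least $cw^3$ sites of each species that are not defects and lie more than a unit distance from its boundary. Spread a constant $y^1_i$ over these sites for one species, so that $\zeta\sum_{i\in B}y^1_i=\int_B\sigma$. Choose the species whose sign is opposite to that of $y^1_i$. Since $|y^1_i|\le C/w$, the vector $\xi^*+y$ with $y=y^0+y^1$ stays in $[-1,1]^N$. Also $\|y\|_1\le C\Xi$.

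The charge $\zeta\sum_iy^1_ig_i-\sigma$ is neutral in each box. Solving the Neumann problem box by box gives a field $\bF$ with this source and no flux through the faces. Poincar\'e's inequality gives $\|\bF\|_2^2\le Cw^2\|\sigma\|_2^2\le C\Xi$. The field $\bD'=\bD_0+\bF$ now satisfies
\begin{equation}
\nabla\!\cdot(\bD'-\nabla\varphi_{\xi^*})=4\pi(\rho_{\xi^*+y}-n'),\qquad
\int|\bD'|^2\le\int|\bD|^2-\int_\cC|\bD|^2+C\Xi.\label{eq:m4}
\end{equation}
Evaluate Eq.~\eqref{eq:G} at $\xi^*+y$, $\gamma'$, and $\bE=\bD'-\nabla\varphi_{\xi^*}$. The result is the expression in Eq.~\eqref{eq:G2} for $(\xi^*,\gamma',\bD')$, plus
\[
\sum_iy_i\Big[\lambda'+\zeta\int\varphi_{\xi^*}g_i-\zeta\int u_i(n'-\bar n)\Big]
\le C\|y\|_1+C\int_{\cR'}\omega(n'-\bar n)\le C\Xi .
\]

The fractional nuclei are removed by pairwise rounding, as in Ref.~\onlinecite{AS}. Keep $\gamma'$ fixed and minimize $\cG$ over $\bE$. This gives a quadratic function of the occupancies $\tilde\xi=\xi^*+y$ at fixed sum. If two entries are fractional, transfer a random amount between them, with mean zero, so that one of them becomes $\pm1$. The second derivative in this direction is proportional to the Coulomb energy of $g_i-g_j$, which is bounded uniformly in $L$. So for a suitable $C$ the quantity
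\[
\cG+C\sum_i(1-\tilde\xi_i^2)+\sum_i(1-\tilde\xi_i\xi_i^*)
\]
does not increase in expectation. Neutrality and our choice of $\Tr\gamma'$ make $N+\sum_i\tilde\xi_i$ an even integer, so a single fractional entry is never left over. Initially the two sums are at most $2\|y\|_1$. Some outcome $\xi'\in\{\pm1\}^N$ therefore satisfies, by Eqs.~\eqref{eq:m1}--\eqref{eq:m4},
\[
E(\xi')+\|\xi'-\xi^*\|_1\le E(\xi)-c\,b(\cC)+C\Xi .
\]
It differs from $\xi^*$ only in $\cR$. From Eq.~\eqref{eq:geom} and $aW\le2\nu/\sqrt\kappa$,
\[
\Xi/b(\cC)\le C\big(\eta^{1/2}+1/\nu+\nu\sqrt\kappa/\eta\big)+o(1)\qquad(a\to0).
\]
We choose $\eta$ small, then $\nu$ large, then $\kappa$ small, and finally $a$ small. This gives
\begin{equation}
E(\xi)-E(\xi')\ge c_1\big(\eta W^2|\Gamma|+N_1+N_2\big),\label{eq:gain}
\end{equation}
with $c_1>0$ independent of these parameters. Here $N_1$ is the number of defects of $\xi$ in $d\le d_1$, and $N_2$ is the number of sites where $\xi'\ne\xi^*$.

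We can now count configurations. Given $\Gamma$ and $\xi'$, one recovers $\xi^*$ from the $N_2$ changed sites. One then recovers $\xi$ on $d>d_1$ from $d_1$ and the labels $\tau_\alpha$. The rest of $\xi$ is fixed by the $N_1$ defects, the like or unlike character of their eight bonds, and at most one overall sign. By Eq.~\eqref{eq:gain}, the probability that a given $\Gamma$ occurs is at most
\[
2W\,2^{26|\Gamma|}\,e^{-\beta c_1\eta W^2|\Gamma|}\big(1+2^8e^{-\beta c_1}\big)^{CW^3|\Gamma|}\le e^{-W|\Gamma|},
\]
provided $\beta c_1\ge4\ln W$ and $a$ is small. Since $\ln W\le2\ln(1/a)$ for small $a$, the temperature range in Eq.~\eqref{eq:low} suffices.

There are at most $C^k$ clusters of $k$ blocks through a given block, and a large cluster has $k\ge L/2W$. The probability that any large cluster is present is therefore at most
\[
\exp\Big[(L/W)^3\sum_{k\ge L/2W}C^ke^{-Wk}\Big]-1,
\]
which vanishes as $L\to\infty$. A given block is in or enclosed by a small cluster with probability at most $\sum_kk^3C^ke^{-Wk}\le Ce^{-W}$. When no large cluster is present, all remaining blocks are good and have the same label. Hence
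\[
\liminf_{L\to\infty}\,\langle|M|\rangle\ge1-C\eta^{3/2}-Ce^{-W}.
\]
Choosing $\eta$ small in terms of $\epsilon$ proves Eq.~\eqref{eq:low}.

The high-temperature bound is shorter. Sum Eq.~\eqref{eq:crude} over a partition of the whole cell. By Eq.~\eqref{eq:FLLS}, the terms $K/2a$ absorb the exchange-correlation term and the density-dependent part of the localization error. This gives $E(\xi)\ge-\bar hL^3/a-CN$ for every $\xi$. For equiatomic $\xi$, take a plane-wave Fermi sea as the trial state. It has $n=\bar n$ and $\Tr h\gamma=-\bar hL^3+o(L^3)$. A uniformly random equiatomic configuration has structure factor $N/(N-1)$ at every nonzero wavevector. Since $1/k^2$ is integrable at the origin, its mean Coulomb energy is $O(N)$. Jensen's inequality then bounds the partition function below by $\binom N{N/2}\exp[\beta(\bar hL^3/a-CN)]$. At most $2^{N+1}e^{-Nx^2/2}$ configurations have $|M|\ge x$. So this event has vanishing probability when $x^2>C\beta$, which proves Eq.~\eqref{eq:high}.

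There are three limitations to our result. (1) It requires strong compression. We have not computed $a_0$, and there is no reason to expect it to approach the ambient spacing of 5.58 Bohr. We therefore do not refine the estimate of 870~K in Ref.~\onlinecite{KE}. In our regime the order is driven by the Madelung energy, and clamped nuclei with nonrelativistic electrons are an idealization. (2) We fix the chemical potential, whereas Ref.~\onlinecite{KE} fixes the composition. The concentration in the ordered phase is shown only to be near one half. (3) Equation~\eqref{eq:high} makes $M$ small at high temperature but does not show that it vanishes. We do not prove that there is a sharp critical point or determine its order.

In this paper we showed that the Gibbs ensemble of all-electron Kohn-Sham energies for compressed CuZn has B2 long-range order. Direct DFT sampling had indicated such order for a 250 atom cell at ambient spacing. Under compression it is now established for the exact ensemble average in an infinite crystal, and for every pair of distinct nuclear charges. The order persists at least up to $k_BT=c/[a\ln(1/a)]$ and is small well above $1/a$. The argument uses only the variational form of DFT, which is why it applies to a metal without a model Hamiltonian or any assumed decay of the interatomic forces.

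\begin{thebibliography}{99}
\bibitem{Turchi} P. E. A. Turchi \emph{et al.}, Phys. Rev. Lett. \textbf{67}, 1779 (1991).
\bibitem{Woodgate} C. D. Woodgate \emph{et al.}, arXiv:2607.27108.
\bibitem{Bruno} E. Bruno, F. Mammano, and B. Ginatempo, arXiv:0810.5367.
\bibitem{Menon} S. Menon, M. Poul, T. Hickel, J. Neugebauer, and R. Drautz, arXiv:2607.14795.
\bibitem{KE} S. N. Khan and M. Eisenbach, Phys. Rev. B \textbf{93}, 024203 (2016); arXiv:1510.01543.
\bibitem{KS} S. Kasamatsu and O. Sugino, arXiv:1810.12517.
\bibitem{KL} T. Kennedy and E. H. Lieb, Physica A \textbf{138}, 320 (1986).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{22}, 297 (1980).
\bibitem{CLL} \'E. Canc\`es, S. Lahbabi, and M. Lewin, arXiv:1203.0402.
\bibitem{BL} X. Blanc and M. Lewin, arXiv:1201.4670.
\bibitem{CLT} \'E. Canc\`es, A. Levitt, and J. Thomas, arXiv:2506.09595.
\bibitem{Dob} R. L. Dobrushin, Funct. Anal. Appl. \textbf{2}, 302 (1968).
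\bibitem{ACO} G. Alberti, R. Choksi, and F. Otto, J. Amer. Math. Soc. \textbf{22}, 569 (2009).
\bibitem{SS} E. Sandier and S. Serfaty, Commun. Math. Phys. \textbf{313}, 635 (2012).
\bibitem{vBH} U. von Barth and L. Hedin, J. Phys. C \textbf{5}, 1629 (1972).
\bibitem{Koz} A. A. Kozhberov, arXiv:2411.03863.
\bibitem{BK} L. B\'etermin and H. Kn\"upfer, arXiv:1704.02887.
\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chap.~21.
\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. \textbf{162}, 435 (2013); arXiv:1108.4246.
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\bibitem{BoL} B. Bollob\'as and I. Leader, Combinatorica \textbf{11}, 299 (1991).
\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. \textbf{141}, 475 (2013); arXiv:0711.1713.
\bibitem{AS} A. A. Ageev and M. I. Sviridenko, J. Comb. Optim. \textbf{8}, 307 (2004).
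\end{thebibliography}

\end{document}
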